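# On rejection sampling with an unknown Radon–Nikodym derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ and $q$ be unknown probability measures whose Radon–Nikodym derivative $\beta=dq/dp$ lies in a reproducing kernel Hilbert space with a bounded kernel and satisfies $0<b_1\le\beta\le b_0$. Given $n$ points from $p$ and $m$ points from $q$, we select $(1-\varepsilon)\min\{m,n/b_0\}$ of the former so that their joint law approaches, in total variation, that of an i.i.d. sample from $q$. Under covariate shift, every procedure designed for labeled target data can therefore be run on labeled source data with asymptotically the same guarantees. Up to an exponentially small term, the error is bounded by a constant times the Hilbert-norm error of a regularized estimate of $\beta$. The constant does not depend on the sample sizes, on $p$, or on the capacity of the space. We also show that the number of selected points is optimal, that the resulting smoothness threshold for Hölder classes is exact, and that the positive lower bound on $\beta$ cannot be omitted.

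## 1. Introduction

This paper concerns the main application of Radon–Nikodym differentiation in learning, namely covariate shift adaptation. One has labeled points from a source measure $p$ and unlabeled points from a target measure $q$, and the law of the label given the input is the same in both domains. If $\beta=dq/dp\le b_0$ is known, rejection sampling turns $n$ labeled source points into about $n/b_0$ labeled target points. After that the shift plays no further role. We ask what is lost when $\beta$ is unknown.

Estimation of $\beta$ in a reproducing kernel Hilbert space (RKHS) has been studied by Kanamori et al. (2012) and Gizewski et al. (2022), among others. Nguyen, Zellinger and Pereverzyev (2023) bound the error of general regularization schemes in terms of smoothness and capacity. Such estimates are usually inserted as weights into a particular learning algorithm, and their error is carried through its analysis. To recover the accuracy available without shift, these analyses take the unlabeled samples much larger than the labeled one (Nguyen, Pereverzyev and Zellinger, 2023). In Liu et al. (2026), where $\beta$ may be unbounded, they are polynomially larger. Weights can be avoided in well-specified kernel regression with bounded $\beta$ (Ma et al., 2023), but that result is specific to the task.

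Resampling has been used to transfer other procedures, for example prediction sets (Park et al., 2022) and tests (Thams et al., 2023). Here an estimate $\hat\beta$ meets a basic obstacle. Given $\hat\beta$, rejection sampling produces independent points from a slightly wrong law. For $k$ of them to resemble a target sample, the Hellinger error of that law must be $o(k^{-1/2})$. When $k$ is proportional to the sample sizes, this is out of reach even in parametric models.

We show that a different selection rule loses asymptotically nothing. If $\beta$ belongs to an RKHS with a bounded kernel and is bounded away from zero, then $(1-\varepsilon)\min\{m,n/b_0\}$ source points can be selected with vanishing total variation error (Theorem 8 and Corollary 9). All that is required of $\hat\beta$ is consistency in the RKHS norm, at an arbitrarily slow rate. No condition on eigenvalues, entropy or Christoffel functions is needed. The main step is a bound that is free of both the dimension and the number of selected points (Theorem 7). Section 6 contains the converse results.

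Our rule exchanges target points for source points through an auxiliary Gaussian vector. Its closest relatives are resampling given a Gaussian-perturbed sufficient statistic (Barber and Janson, 2022), the demon algorithm of Creutz (1983), and the Gaussian-preserving walks of discrepancy theory (Liu, Sah and Sawhney, 2022; Aden-Ali, 2026). Balancing a sample by rejecting a small fraction of it goes back to Dwivedi et al. (2019). Smaller borrowed devices are credited where they occur.

## 2. Assumptions and auxiliaries

Let $p$ and $q$ be probability measures on a standard Borel space $\mathbf X$. We observe independent i.i.d. samples $X_p=(x_1,\dots,x_n)$ from $p$ and $X_q=(x'_1,\dots,x'_m)$ from $q$.

A *selection rule of size $k$* is a randomized map from $(X_p,X_q)$ to $k$ distinct indices $i_1,\dots,i_k\in\{1,\dots,n\}$. Its error is
$$\Delta=\mathrm{TV}\big(\mathrm{Law}(x_{i_1},\dots,x_{i_k}),\,q^{\otimes k}\big),\qquad \mathrm{TV}(P,Q)=\sup_B|P(B)-Q(B)|.$$
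The law is taken over both samples and the randomization. Throughout, $c$ denotes an absolute constant that may change from line to line.

Let $\mathcal H_K$ be a separable RKHS with a measurable kernel satisfying $K(x,x)\le\kappa_0^2$. Let $J_p:\mathcal H_K\to L_{2,p}$ be the inclusion operator and $T=J_p^*J_p$.

**Assumption 1.** The derivative $\beta=dq/dp$ has a version in $\mathcal H_K$, and $b_1\le\beta\le b_0$ holds $p$-almost everywhere with known constants $0<b_1\le b_0$.

Necessarily $b_1\le1\le b_0$. We always take the version of $\beta$ with minimal norm, which is orthogonal to $\ker T$.

From the first $n_0$ points of each sample, form the Lavrentiev estimate (KuLSIF of Kanamori et al., 2012)
$$\hat\beta=(\lambda I+\hat T)^{-1}\hat f,\qquad \hat T=\frac1{n_0}\sum_{i\le n_0}K(\cdot,x_i)\otimes K(\cdot,x_i),\qquad \hat f=\frac1{n_0}\sum_{j\le n_0}K(\cdot,x_j').\tag{1}$$
We need only the following standard bound.

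**Lemma 2.** Under Assumption 1,
$$\mathbb E\|\hat\beta-\beta\|_{\mathcal H_K}\le\|\lambda(\lambda I+T)^{-1}\beta\|_{\mathcal H_K}+\frac{\kappa_0(1+\kappa_0\|\beta\|_{\mathcal H_K})}{\lambda\sqrt{n_0}} .$$

*Proof.* Put $\beta^\lambda=(\lambda I+T)^{-1}T\beta$. The first term on the right is $\|\beta-\beta^\lambda\|$. Moreover,
$$\hat\beta-\beta^\lambda=(\lambda I+\hat T)^{-1}\big((\hat f-T\beta)+(T-\hat T)\beta^\lambda\big).$$
The two summands are centered averages of i.i.d. vectors with norms at most $\kappa_0$ and $\kappa_0^2\|\beta\|$, respectively. ∎

We also use Gaussian measures associated with a separable Hilbert space $H$, which we identify with $\ell^2$ or with a Euclidean space. Let $\gamma$ be the standard Gaussian product measure on the corresponding space of sequences, and let $\gamma_h$ be its translate by $h\in H$. Write $[h,w]=\sum_ih_iw_i$ when the series converges, and $[h,w]=0$ otherwise. For $w\sim\gamma_\mu$, each of these series converges almost surely, and the variables $[h,w]$ are jointly Gaussian with means $\langle h,\mu\rangle$ and covariances $\langle h,h'\rangle$. The Cameron–Martin formula reads
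$$\frac{d\gamma_h}{d\gamma}(w)=\exp\big([h,w]-\tfrac12\|h\|^2\big).\tag{2}$$

## 3. General exchange scheme

In this section and the next we work under the following assumption. Section 5 reduces Assumption 1 to it.

**Assumption 3.** There are a known measurable map $\Phi:\mathbf X\to H$ with $\|\Phi(x)\|\le1$ and an unknown $\theta\in H$ such that $dq/dp$ is proportional to $\exp\langle\theta,\Phi(x)\rangle$. We write $r=\|\theta\|$.

For now, the source points arrive as an infinite i.i.d. stream. The scheme has parameters $\delta\in(0,1)$, an integer $N\ge0$, and $L\ge1$. Put
$$a=\delta/6,\qquad \tau=128L/a^2 .$$

The scheme maintains a random sequence $w$, called the *reservoir*. A target point deposits its features in the reservoir, and a source point then withdraws its own. If the sum of the reservoir and the features were exactly conserved, resampling the point given this sum would require no knowledge of $\theta$. However, the acceptance weights would be unbounded. We therefore conserve only a regularized part of the features, with a randomly chosen regularization parameter.

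### 3.1 Preparation of the reservoir

Take $N+1$ source points $\bar x_0,\dots,\bar x_N$, then $N$ target points $\bar x_1',\dots,\bar x_N'$, and independent fair signs $s_1,\dots,s_N$. Define
$$v_i=\frac{s_i}2\big(\Phi(\bar x_i')-\Phi(\bar x_i)\big),\qquad V=\sum_{i=1}^Nv_i\otimes v_i,\qquad M=\tau(I+V)^{1/2},\qquad u_i=M^{-1/2}v_i .$$
Thus $\|v_i\|\le1$. Write $U(s)=\sum_is_iu_i$.

Draw $G\sim\gamma$ independently and set $Z=G+U(s)$. Draw $s'\in\{-1,1\}^N$ with probability proportional to
$$\exp\big([U(s'),Z]-\tfrac12\|U(s')\|^2\big).\tag{3}$$
The initial state of the reservoir is $w_0=Z-U(s')$. For $N=0$ it is simply $G$.

### 3.2 Exchange step

Put $\psi(x)=\Phi(x)-\Phi(\bar x_0)$ and consider the Lavrentiev residuals
$$R_0=0,\qquad R_j=16^j(16^jI+V)^{-1},\quad j\ge1 .$$
Define $h_j(x)=M^{-1/2}(I-R_j)\psi(x)$. Since $\|\psi(x)\|\le2$ and $\sigma^2(\lambda+\sigma)^{-2}(1+\sigma)^{-1/2}\le\lambda^{-1/2}$ for $\sigma\ge0$, we have
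$$\|h_j(x)\|\le2^{1-j}\tau^{-1/2},\qquad j\ge0.\tag{4}$$
With $t$ uniform on $[a,2a]$ and $\min\emptyset=\infty$, let
$$\pi_j(x,w)=\mathbb P_t\Big(|[h_j(x),w]|\le t<\min_{i<j}|[h_i(x),w]|\Big).$$
This is the probability that $j$ is the first index below a random threshold, as in the sparse vector technique (Dwork and Roth, 2014). Finally, put
$$A_j(x,z)=\pi_j\big(x,z-h_j(x)\big)\exp\big([h_j(x),z]-\tfrac12\|h_j(x)\|^2\big),\qquad A=\sum_{j\ge0}A_j .$$

Given the current state $w$, one step of the scheme consists of three operations.

1. Take a new target point $x'$, draw $J$ with probabilities $\pi_j(x',w)$, and set $z=w+h_J(x')$.
2. Examine new source points $x$ one by one, accepting each with probability $e^{-3a}A(x,z)$. Select the first accepted point $\hat x$.
3. Draw $J'$ with probabilities $A_j(\hat x,z)/A(\hat x,z)$, and replace $w$ by $z-h_{J'}(\hat x)$.

After $k$ steps we have selected $\hat x_1,\dots,\hat x_k$. Neither $p$ nor $\theta$ has been used.

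Every state has the form $G+h$ with $h\in H$, and $G$ is independent of the samples and of $V$. By (4), almost surely, for every sample point $x$ and every state $z$, the series $[h_j(x),z]$ converge and their values tend to zero as $j\to\infty$. We consider only such pairs $(x,z)$. For them $\sum_j\pi_j(x,z)=1$.

**Lemma 4.** We have $e^{-3a}\le A(x,z)\le e^{3a}$. In particular, the acceptance probabilities lie in $[1-\delta,1]$.

*Proof.* By (4), replacing $z$ with $z-h_j(x)$ moves each number $[h_i(x),z]$ by at most $2^{2-j}/\tau$. It therefore changes $\pi_j$ by at most $2^{3-j}/(a\tau)$. Summing over $j$ gives
$$\Big|\sum_j\pi_j\big(x,z-h_j(x)\big)-1\Big|\le\frac{16}{a\tau}\le\frac a8 .$$
If $\pi_j(x,z-h_j(x))>0$, then $\big|[h_j(x),z]-\|h_j(x)\|^2\big|\le2a$. The exponent in $A_j$ is then at most $2a+2/\tau\le2a+a^2/64$ in absolute value. This proves the bounds on $A$. The last claim follows from $e^{-6a}\ge1-\delta$. ∎

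## 4. Error estimates in total variation

Let $\mathcal G$ be the $\sigma$-field generated by $\bar x_0,v_1,\dots,v_N$, and put
$$\mu=M^{1/2}\theta .$$
We split the error into two parts. The *preparation error* is the distance between the conditional law of $w_0$ and $\gamma_\mu$. The *exchange error* is the error of the scheme started exactly from $\gamma_\mu$.

The norm of $\mu$ can grow like $N^{1/4}$. Nevertheless, the preparation error is bounded independently of $N$, because of the square root in the definition of $M$.

**Proposition 5** (Preparation error bound). Under Assumption 3 with $r\le1$,
$$\mathrm{TV}\big(\mathrm{Law}(w_0\mid\mathcal G),\gamma_\mu\big)\le2\tau r .$$
If $N=0$, the right-hand side can be replaced by $\sqrt\tau\,r/2$.

*Proof.* For $N=0$ use $\mathrm{TV}(\gamma,\gamma_\mu)\le\|\mu\|/2$. Now let $N\ge1$.

Put $D_i=(\Phi(\bar x_i')-\Phi(\bar x_i))/2$. The density of $(\bar x_i,\bar x_i')$ with respect to $p\otimes p$ is a symmetric function times $e^{\langle\theta,D_i\rangle}$. Hence, given $\mathcal G$, the signs are independent with
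$$P_i(\pm1):=\mathbb P(s_i=\pm1\mid\mathcal G)=\frac{e^{\pm\langle\theta,v_i\rangle}}{2\cosh\langle\theta,v_i\rangle}.$$
We condition on $\mathcal G$ for the rest of the proof.

*Step 1: reduction to a translation of $Z$.* Suppose that $G$ had law $\gamma_\mu$ instead of $\gamma$. Since $\langle\theta,v_i\rangle=\langle\mu,u_i\rangle$, formula (2) shows that the joint density of $(s,Z)$ would be proportional to
$$e^{[\mu,Z]}\exp\big([U(s),Z]-\tfrac12\|U(s)\|^2\big).$$
Then (3) would be the conditional law of $s$ given $Z$, and $w_0$ would have law $\gamma_\mu$. It therefore suffices to bound the distance between the laws of $Z$ and $Z+\mu$ when $G\sim\gamma$.

For bounded measurable $f$, formula (2) gives $\frac d{dt}\mathbb Ef(Z+t\mu)=\mathbb E\big(f(Z+t\mu)[\mu,G]\big)$. Consequently, this distance is at most
$$\tfrac12\sup_{|f|\le1}\big|\mathbb E\big(f(Z)[\mu,G]\big)\big|.\tag{5}$$

*Step 2: an identity of Stein type.* Put
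$$\xi_i=-2s_i[u_i,G],\qquad \Lambda_i=e^{\xi_i-2\|u_i\|^2},\qquad Q_i=\Lambda_i-1-\xi_i ,$$
and $m_\pm=\mathbb E(f(Z)\mid s_i=\pm1)$. Given $s$, weighting by $\Lambda_i$ translates $G$ by $-2s_iu_i$. This has the same effect on $Z$ as reversing $s_i$. Thus
$$\mathbb E\big(f(Z)s_i\Lambda_i\big)=P_i(1)m_--P_i(-1)m_+ .$$
Substitute $s_i\Lambda_i=s_i-2[u_i,G]+s_iQ_i$ and use $m_+-m_-=\mathbb E\big(f(Z)s_i/P_i(s_i)\big)$. We obtain
$$2\,\mathbb E\big(f(Z)[u_i,G]\big)=\mathbb E\Big(f(Z)\Big(\frac{s_i}{P_i(s_i)}+s_iQ_i\Big)\Big).\tag{6}$$

*Step 3: second moments.* Let $\eta=(I+V)^{-1/2}\theta$ and $g_i=\tau\langle v_i,\eta\rangle$. From $M\theta=\tau V\eta+\tau\eta$ we get
$$\mu=\sum_ig_iu_i+\mu',\qquad \mu'=\tau M^{-1/2}\eta,\qquad\|\mu'\|\le\sqrt\tau\,r,\qquad\sum_ig_i^2\le\tau^2r^2 .\tag{7}$$
The variables $s_i/P_i(s_i)$ are independent and centered, with variances $4\cosh^2\langle\theta,v_i\rangle$. Hence
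$$\Big\|\sum_ig_is_i/P_i(s_i)\Big\|_{L_2}\le2\tau r\cosh1 .$$

Next, $\mathbb E(Q_iQ_j\mid s)=e^{c_{ij}}-1-c_{ij}$, where $c_{ij}=4s_is_j\langle u_i,u_j\rangle$. Since $|c_{ij}|\le4/\tau\le1$, this quantity lies between $0$ and $16\langle u_i,u_j\rangle^2$. By the definition of $M$,
$$\sum_j\langle u_i,u_j\rangle^2=\langle v_i,M^{-1}VM^{-1}v_i\rangle\le\tau^{-2}\quad\text{for every }i .$$
Using $2|g_ig_j|\le g_i^2+g_j^2$, we conclude that $\|\sum_ig_is_iQ_i\|_{L_2}\le4r$.

By (6) and (7), the supremum in (5) is at most $(\sqrt\tau+\tau\cosh1+2)r\le3\tau r$. ∎

**Proposition 6** (Exchange error bound). Let Assumption 3 hold with $r\le a/4$. Suppose that, given $\mathcal G$, the scheme is started from $w_0\sim\gamma_\mu$, independently of the unused sample points. Then
$$\mathrm{TV}\big(\mathrm{Law}(\hat x_1,\dots,\hat x_k),q^{\otimes k}\big)\le3re^{-L}\sqrt{\frac k{N+1}} .$$

*Proof.* *Step 1: comparison with an exact scheme.* Condition on $\mathcal G$ and put $d_j(x)=\langle\theta,R_j\psi(x)\rangle$. Then $d_0=0$ and $|d_j|\le2r\le1$.

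If $(x',w)$ has law $p\otimes\gamma$, then by (2) the triple $(x',J,z)$ has law $A_j(x,z)\,p(dx)\,\gamma(dz)$. Passing to $(x',w)\sim q\otimes\gamma_\mu$ multiplies this law by a constant times $\exp(\langle\theta,\psi(x)\rangle+[\mu,w])$. For $w=z-h_j(x)$ we have
$$\langle\theta,\psi(x)\rangle+[\mu,w]=[\mu,z]+d_j(x).$$
So under $q\otimes\gamma_\mu$ the conditional law of $(x',J)$ given $z$ is
$$\Pi_\theta(dx,j\mid z)\ \propto\ e^{d_j(x)}A_j(x,z)\,p(dx).$$
The scheme draws $(\hat x,J')$ from $\Pi_0(dx,j\mid z)\propto A_j(x,z)\,p(dx)$.

Consider the *exact scheme*, which draws $(\hat x,J')$ from $\Pi_\theta$ instead. In it, $(\hat x,J',z)$ has the same law as $(x',J,z)$. Therefore $(\hat x,z-h_{J'}(\hat x))$ has law $q\otimes\gamma_\mu$. A step depends on the past only through $w$. By induction, after $i$ exact steps the selected points and the state have joint law $q^{\otimes i}\otimes\gamma_\mu$.

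Since $y+e^{-y}-1\le y^2$ for $|y|\le1$, the Kullback–Leibler divergence between the two draws satisfies
$$\mathrm{KL}(\Pi_\theta\|\Pi_0)=\mathbb E_{\Pi_\theta}d+\log\mathbb E_{\Pi_\theta}e^{-d}\le\mathbb E_{\Pi_\theta}d^2 .$$
By the chain rule, $\mathrm{KL}(\text{exact trajectory}\,\|\,\text{actual trajectory})$ is at most $k\,\mathbb E(d_J(x')^2\mid\mathcal G)$, where $(x',w)\sim q\otimes\gamma_\mu$. Pinsker's inequality and averaging over $\mathcal G$ bound the required distance by
$$\Big(\frac k2\,\mathbb E\,d_J(x')^2\Big)^{1/2}.\tag{8}$$

*Step 2: the law of $J$.* For $j\ge1$, the event $J=j$ implies $|[h_{j-1}(x'),w]|>a$. Given $\mathcal G$ and $x'$, the variable $[h_{j-1}(x'),w]$ is Gaussian. Its mean $\langle\theta,(I-R_{j-1})\psi(x')\rangle$ is at most $2r\le a/2$ in absolute value, and by (4) its variance is at most $4^{2-j}/\tau$. Hence
$$\mathbb P(J=j\mid\mathcal G,x')\le2\exp(-a^2\tau4^j/128)=2e^{-L4^j}.\tag{9}$$

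*Step 3: the residuals.* We use a leave-one-out argument, as in Mourtada and Rosasco (2022). Put $v_0=\psi(x')/2$, $V_+=V+v_0\otimes v_0$ and $\lambda=16^j$. Then
$$(\lambda I+V)^{-1}v_0=\big(1+\langle v_0,(\lambda I+V)^{-1}v_0\rangle\big)(\lambda I+V_+)^{-1}v_0 ,$$
and the scalar factor is at most $17/16$. Unconditionally, the operators $v_i\otimes v_i$, $0\le i\le N$, are i.i.d. Averaging over which of them is left out gives
$$\mathbb E\,d_j(x')^2\le\frac{4(17/16)^2}{N+1}\,\mathbb E\big\langle\theta,\lambda^2V_+(\lambda I+V_+)^{-2}\theta\big\rangle\le\frac{2\cdot16^jr^2}{N+1}.\tag{10}$$

From (9), (10) and $L\ge1$ we obtain
$$\mathbb E\,d_J(x')^2\le\frac{4r^2}{N+1}\sum_{j\ge1}16^je^{-L4^j}\le\frac{9r^2e^{-2L}}{N+1}.$$
Inserting this into (8) completes the proof. ∎

**Theorem 7.** Let Assumption 3 hold, and let $k\ge1$ and $\delta\in(0,1)$. The scheme with $N=\lceil\delta k\rceil$ and $L=1$ satisfies
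$$\mathrm{TV}\big(\mathrm{Law}(\hat x_1,\dots,\hat x_k),q^{\otimes k}\big)\le c\,\delta^{-2}\|\theta\| .$$
The scheme with $N=0$ and $L=1+\log k$ satisfies the same bound with $\delta^{-2}$ replaced by $\delta^{-1}\sqrt{1+\log k}$.

*Proof.* If $r>a/4=\delta/24$, both bounds are trivial for $c\ge24$. Otherwise, note that given $\mathcal G$ the state $w_0$ is independent of the unused sample points. Replacing its conditional law by $\gamma_\mu$ changes the law of the output by at most the preparation error. It remains to add the bounds of Propositions 5 and 6. ∎

## 5. Error bounds for selection with a regularized derivative

We return to Assumption 1 and to finite samples.

**Theorem 8.** Let Assumption 1 hold. Let $\varepsilon\in(0,1)$, $k\ge20/\varepsilon$, and
$$m\ge(1+\varepsilon)k,\qquad n\ge(1+\varepsilon)b_0k .$$
Let $\hat\beta\in\mathcal H_K$ be any estimate computed from the first $n_0=\lceil\varepsilon k/20\rceil$ points of each sample. There is a selection rule of size $k$, using no information on $p$ and $q$ other than the samples and $K,\kappa_0,b_0,b_1$, such that
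$$\Delta\le\mathbb E\min\Big\{1,\ \frac{c\,\kappa_0}{b_1\varepsilon^2}\,\|\hat\beta-\beta\|_{\mathcal H_K}\Big\}+e^{-\varepsilon^2k/16}.\tag{11}$$

*Proof.* *The rule.* Put $\delta=\varepsilon/20$. Let $\tilde\beta$ be $\hat\beta$ clipped to the interval $[b_1/2,(1+\delta)b_0]$. Keep each remaining source point $x$ independently with probability $\tilde\beta(x)/((1+\delta)b_0)$. Given $\hat\beta$, the kept points are i.i.d. from the probability measure $\tilde p$ proportional to $\tilde\beta p$. Define
$$\chi(x)=\frac{b_1K(\cdot,x)}{4\kappa_0\tilde\beta(x)},\qquad\Phi(x)=\bigoplus_{j\ge1}\chi(x)^{\otimes j}\ \in\ H=\bigoplus_{j\ge1}\mathcal H_K^{\otimes j}.$$
A tensor expansion of this kind was used by Shalev-Shwartz et al. (2011). Since $\|\chi(x)\|\le1/2$, we have $\|\Phi(x)\|\le1$.

Run the scheme with $N=n_0$ and $L=1$ on the kept source points and the remaining target points. In total it needs $2n_0+k\le m$ target points. If the source points run out, return any $k$ indices.

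*Verification of Assumption 3.* Condition on $\hat\beta$ and put $g=4\kappa_0(\beta-\hat\beta)/b_1$. If $\|g\|>\delta$, the minimum in (11) equals one for $c\ge80$. So assume that $\|g\|\le\delta$. Then $|\hat\beta-\beta|\le\delta b_1/4$ everywhere, and hence $\tilde\beta=\hat\beta$ holds $p$-almost everywhere. Consequently, almost everywhere,
$$\log\frac{\beta(x)}{\tilde\beta(x)}=\log\big(1+\langle g,\chi(x)\rangle\big)=\langle\theta,\Phi(x)\rangle,\qquad\theta=\bigoplus_{j\ge1}\frac{(-1)^{j+1}}j\,g^{\otimes j}.$$
Thus $(\tilde p,q)$ satisfies Assumption 3 with $\|\theta\|\le2\|g\|$. With an infinite source stream, Theorem 7 bounds the error by the first term of (11).

*Number of source points.* Call a source point successful if it is kept and then either used in the preparation or accepted. We need $n_0+1+k\le(1+3\delta)k$ successes. By Lemma 4, each point is successful, given the past, with probability at least
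$$\frac{(1-\delta/4)(1-\delta)}{(1+\delta)b_0}\ge\frac{1-3\delta}{b_0}.$$
There are $n-n_0\ge(1+18\delta)b_0k$ points available, and $(1+18\delta)(1-3\delta)\ge1+12\delta$. By comparison with a binomial variable and Chernoff's bound, they run out with probability at most
$$\exp\Big(-\frac{81\delta^2k}{2(1+12\delta)}\Big)\le e^{-\varepsilon^2k/16}.$$
Outside this event the rule coincides with the one using an infinite stream. ∎

Suppose now that the source points carry labels $y_i$, drawn independently from a conditional law $\rho(dy\mid x_i)$. The labeled target measure is $q_\rho(dx,dy)=\rho(dy\mid x)\,q(dx)$.

**Corollary 9.** Fix $\varepsilon\in(0,1)$ and let
$$k=\Big\lfloor\frac{\min\{m,\,n/b_0\}}{1+\varepsilon}\Big\rfloor .$$
Use the rule of Theorem 8 with the estimate (1) and $\lambda=n_0^{-1/4}$. For every bounded kernel and every pair $(p,q)$ satisfying Assumption 1,
$$\sup_\rho\ \mathrm{TV}\Big(\mathrm{Law}\big((x_{i_1},y_{i_1}),\dots,(x_{i_k},y_{i_k})\big),\ q_\rho^{\otimes k}\Big)\longrightarrow0\qquad\text{as }m,n\to\infty .$$
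For fixed $K,b_0,b_1$, the convergence is uniform over the pairs satisfying Assumption 1 in each of the following classes.

1. The measure $p$ is fixed and $\beta$ ranges over a compact subset of $\mathcal H_K$.
2. The measure $p$ is arbitrary and $\beta=\varphi(T)\nu$ with $\|\nu\|_{\mathcal H_K}\le R$. Here $R$ and the index function $\varphi$, continuous and increasing with $\varphi(0)=0$, are fixed.

*Proof.* The indices are distinct and are chosen without the labels. Both labeled laws thus arise from the unlabeled ones by the same Markov kernel, and their distance is at most $\Delta$.

By (11) and Lemma 2, it remains to show that $\lambda(\lambda I+T)^{-1}\beta\to0$. The contractions $\lambda(\lambda I+T)^{-1}$ tend to zero strongly on $(\ker T)^\perp$, hence uniformly on its compact subsets. In the second class, splitting the spectrum at $\sqrt\lambda$ gives the bound $R\big(\varphi(\sqrt\lambda)+\sqrt\lambda\,\varphi(\kappa_0^2)\big)$ for small $\lambda$. ∎

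**Remark 10.** Consider any guarantee that holds with probability $1-\alpha$ for a procedure applied to $k$ labeled target points. It holds with probability at least $1-\alpha-\Delta$ when the procedure is applied to the selected points. This covers risk bounds for any loss and any model, well specified or not, as well as cross-validation, tests and prediction sets. The selected points depend on $X_q$, so the procedure must not reuse $X_q$.

In the weighted methods of Gizewski et al. (2022) and Nguyen, Pereverzyev and Zellinger (2023), the error of $\hat\beta$ enters the learning rate. Here it enters only the failure probability, and about $n/b_0$ unlabeled target points suffice. Smoothness and capacity affect only how fast (11) tends to zero. For example, if $\varphi(t)=t^\eta$ with $0<\eta\le1$, then Lemma 2 with $\lambda=n_0^{-1/(2\eta+2)}$ gives $\Delta=O(k^{-\eta/(2\eta+2)})$. The capacity-dependent RKHS bounds of Nguyen, Zellinger and Pereverzyev (2023) can be inserted into (11) in the same way.

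**Remark 11.** The draw (3) ranges over $2^N$ sign vectors, and we do not claim that it can be made efficiently. The second scheme of Theorem 7 avoids it. The same proof then gives (11) with $\varepsilon^{-2}$ replaced by $\varepsilon^{-1}\sqrt{1+\log k}$. This bound still tends to zero whenever $\varphi(t)\sqrt{\log(1/t)}\to0$ as $t\to0$.

In that scheme $h_j=0$ for $j\ge1$. One needs only the Gaussian vector $([\Phi(x),G])_x$, indexed by the sample points, and its covariance
$$\langle\Phi(x),\Phi(x')\rangle=\frac{\langle\chi(x),\chi(x')\rangle}{1-\langle\chi(x),\chi(x')\rangle}.$$
The whole rule then takes $O((m+n)^3)$ real operations and kernel evaluations.

## 6. Sharpness of the results

The bounds in this section hold even if the selection rule knows $p$. We first show that neither term of $\min\{m,n/b_0\}$ can be improved when $b_0=\|\beta\|_{L_\infty(p)}$.

**Proposition 12.** Fix $p$ and consider a sequence of selection rules with $k\to\infty$.

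1. If $\Delta\to0$ for some bounded derivative $\beta$, then $\limsup k\|\beta\|_{L_\infty(p)}/n\le1$.
2. Let $\beta^{(0)},\beta^{(1)}$ be distinct derivatives satisfying Assumption 1. If $\Delta\to0$ for every $\beta_t=(1-t)\beta^{(0)}+t\beta^{(1)}$, $t\in[0,1]$, then $\limsup k/m\le1$.

*Proof.* For the first claim, let $0<b<\|\beta\|_{L_\infty(p)}$ and $B=\{\beta>b\}$. With probability tending to one, $B$ contains $(1+o(1))kq(B)$ selected points and $(1+o(1))np(B)$ source points. Since $q(B)\ge bp(B)>0$, we get $\limsup kb/n\le1$.

For the second claim, suppose that $k\ge(1+\varepsilon)m$ along a subsequence. By dominated convergence,
$$\int_0^{1/2}\big(\Delta(\beta_t)+\Delta(\beta_{t+k^{-1/2}})\big)\,dt\to0 .$$
Passing to a further subsequence, choose $t_k\to t$ such that the errors at $t_k$ and at $t_k+k^{-1/2}$ both tend to zero. The Hellinger affinity of the two corresponding target measures is
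$$1-\frac{\mathcal I+o(1)}{8k},\qquad\mathcal I=\int\frac{(\beta^{(1)}-\beta^{(0)})^2}{\beta_t}\,dp>0 .$$
Affinity is uniformly continuous in total variation, so the affinity of the two output laws tends to $e^{-\mathcal I/8}$. On the other hand, randomized maps cannot decrease affinity, and the two laws of the data have affinity at least $e^{-\mathcal I/(8+8\varepsilon)}-o(1)$. This is a contradiction. ∎

The next bound limits the size of any class of derivatives for which a linear number of points can be selected.

**Proposition 13.** Let $C\ge1$, $0<t\le1/(4C)$, and $m,n\le Ck$. Let $e_1,\dots,e_D$ be centered orthonormal functions in $L_{2,p}$, with $D>4C^2k$. Suppose that $\beta_l=1+te_l/\sqrt k$ takes values in $[1/2,3/2]$ for every $l$, and put $\beta_0=1$. Then every selection rule of size $k$ has $\Delta>(t/32)^6$ for at least one of $\beta_0,\dots,\beta_D$.

*Proof.* Suppose that all the errors are at most $\epsilon=(t/32)^6$. Let $\hat X=(\hat x_1,\dots,\hat x_k)$ be the output and $\mathsf Q_l$ its law under $\beta_l$. Write $\mathbb E_0$ for expectation under $\beta_0$.

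There are finitely many choices of indices, so $\mathsf Q_0$ has a density $F$ with respect to $p^{\otimes k}$. Put $\alpha=\min\{1,1/F\}$. Then $\alpha F\le1$ and $\mathbb E_0(1-\alpha(\hat X))\le\epsilon$. Define
$$W_l=\prod_{j\le m}\beta_l(x_j'),\qquad\bar W_l(\hat X)=\prod_{i\le k}\beta_l(\hat x_i),\qquad S_l(\hat X)=k^{-1/2}\sum_{i\le k}e_l(\hat x_i).$$
Since $\int\beta_l^4\,dp\le1+9t^2/k$, the $L_4$ norms of $W_l$ and $\bar W_l$ under the corresponding powers of $p$ are at most $2$.

The measure $\alpha\mathsf Q_l$ has density $\omega_l=\alpha F\,\mathbb E_0(W_l\mid\hat X)$ with respect to $p^{\otimes k}$. By Jensen's inequality, $\|\omega_l\|_4\le2$. Also,
$$\|\omega_l-\bar W_l\|_1\le2\epsilon+\mathbb E_0\big((1-\alpha)W_l\big)\le4\sqrt\epsilon .$$
Hölder's inequality now gives $\|\omega_l-\bar W_l\|_2\le4\epsilon^{1/6}=t/8$ for $0\le l\le D$.

For $l\ge1$ we have $\|S_l\|_2=1$ and $\int S_l(\bar W_l-1)\,dp^{\otimes k}=t$. Therefore
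$$\mathbb E_0\big(\alpha S_l(W_l-1)\big)\ge3t/4,\qquad\mathbb E_0(\alpha S_l)^2\le1 .$$
The difference between $W_l-1$ and its linear part $tk^{-1/2}\sum_je_l(x_j')$ has second moment
$$(1+t^2/k)^m-1-mt^2/k\le(Ct^2)^2\le(t/4)^2 .$$
It follows that
$$B_l:=\mathbb E_0\Big(\alpha(\hat X)\sum_ie_l(\hat x_i)\sum_je_l(x_j')\Big)\ge k/2 .$$

Finally we use the fact that the output consists of source points. Given $X_q$, the measure $B\mapsto\mathbb E_0\big(\alpha(\hat X)\,\#\{i:\hat x_i\in B\}\mid X_q\big)$ is dominated by $np$ and has mass at most $k$. Its density with respect to $p$, as a function of $(x,X_q)$, thus has squared norm at most $nk$ in $L_2(p\otimes p^{\otimes m})$. Its coefficients along the orthonormal functions $m^{-1/2}e_l(x)\sum_je_l(x_j')$ are $B_l/\sqrt m$. Bessel's inequality yields $Dk^2/4\le mnk$. Hence $D\le4C^2k$, a contradiction. ∎

**Remark 14.** Let $p$ be uniform on $[0,1]^d$. Let $\beta$ range over the densities with values in $[1/2,3/2]$ that lie in a ball of the Hölder space $C^s$ centered at $1$.

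If $s>d/2$, this class is relatively compact in a Sobolev space of order $s'\in(d/2,s)$. That space is an RKHS with a bounded kernel, so Corollary 9 applies.

If $s\le d/2$, take the functions $\sqrt2\cos(2\pi\langle l,x\rangle)$ with $l\in\{1,\dots,l_0\}^d$, where $l_0$ is the least integer with $l_0^d>4C^2k$. For a small fixed $t$, all the derivatives of Proposition 13 belong to the class.

Hence, for $m\asymp n$, a linear number of points can be selected with uniformly vanishing error if and only if $s>d/2$.

It remains to show that the lower bound in Assumption 1 is needed.

**Proposition 15.** Let $\zeta>2/3$, and let $K(x,x')=1+\mathbf 1\{x=x'\}$ on a countably infinite set. There is a measure $p$ with the following property. For every sequence of selection rules with $m=n$ and $k\ge n^\zeta$, some derivative $\beta\in\mathcal H_K$ with $0\le\beta\le2$ has $\limsup_{n\to\infty}\Delta\ge1/2$.

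*Proof.* Put $a_l=2^{-l-1}$ for $l\ge1$. Choose increasing cubes $n_l$ of even integers such that $a_l^2n_l^{\zeta-2/3}\to\infty$. Split $\mathbf X$ into a point $0$ and blocks $\mathbf X_l$ with $D_l=n_l^{4/3}$ points. Let $p(\{0\})=1/2$, and spread the mass $a_l$ uniformly over $\mathbf X_l$.

Choose sets $E_l\subset\mathbf X_l$ of size $D_l/2$ independently and uniformly. Put $\beta=a_lD_l^{-1/2}\mathbf 1_{E_l}$ on $\mathbf X_l$, and define $\beta(0)\le2$ by $\int\beta\,dp=1$. Then $\sum_x\beta(x)^2<\infty$, so $\beta\in\mathcal H_K$. Moreover, $q(\mathbf X_l)=a_l^2n_l^{-2/3}/2$.

Take $n=n_l$. Consider the event that the output meets $\mathbf X_l$ and that its first point in $\mathbf X_l$ belongs to $E_l$. Under $q^{\otimes k}$ its probability tends to one, because $kq(\mathbf X_l)\to\infty$.

The expected number of pairs $(i,j)$ with $x_i=x_j'\in\mathbf X_l$ equals $n_l^2(a_l/D_l)\,q(\mathbf X_l)=a_l^3/2$, which tends to zero. Given the data, $E_l$ is uniform among the sets of size $D_l/2$ that contain the observed target points of $\mathbf X_l$. Any other point of the block therefore belongs to $E_l$ with conditional probability at most $1/2$. So for the selection rule, the event has probability at most $1/2+o(1)$ on average over the sets.

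Thus the average of $\Delta$ at $n=n_l$ is at least $1/2-o(1)$. Since $\Delta\le1$, the reverse Fatou lemma provides one choice of the sets with $\limsup\Delta\ge1/2$. ∎

## References

I. Aden-Ali. Optimal online discrepancy minimization in linear time. arXiv:2607.04388, 2026.

R. F. Barber and L. Janson. Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. *Annals of Statistics*, 50, 2022.

M. Creutz. Microcanonical Monte Carlo simulation. *Physical Review Letters*, 50, 1983.

R. Dwivedi, O. N. Feldheim, O. Gurel-Gurevich and A. Ramdas. The power of online thinning in reducing discrepancy. *Probability Theory and Related Fields*, 174, 2019.

C. Dwork and A. Roth. The algorithmic foundations of differential privacy. *Foundations and Trends in Theoretical Computer Science*, 9, 2014.

E. R. Gizewski et al. On a regularization of unsupervised domain adaptation in RKHS. *Applied and Computational Harmonic Analysis*, 57, 2022.

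T. Kanamori, T. Suzuki and M. Sugiyama. Statistical analysis of kernel-based least-squares density-ratio estimation. *Machine Learning*, 86, 2012.

R.-R. Liu, J. Fan, L. Shi and Z.-C. Guo. Unbounded density ratio estimation and its application to covariate shift adaptation. arXiv:2603.29725, 2026.

Y. P. Liu, A. Sah and M. Sawhney. A Gaussian fixed point random walk. *ITCS*, 2022.

C. Ma, R. Pathak and M. J. Wainwright. Optimally tackling covariate shift in RKHS-based nonparametric regression. *Annals of Statistics*, 51, 2023.

J. Mourtada and L. Rosasco. An elementary analysis of ridge regression with random design. *Comptes Rendus Mathématique*, 360, 2022.

D. H. Nguyen, S. Pereverzyev and W. Zellinger. General regularization in covariate shift adaptation. arXiv:2307.11503, 2023.

D. H. Nguyen, W. Zellinger and S. Pereverzyev. On regularized Radon–Nikodym differentiation. arXiv:2308.07887, 2023.

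S. Park, E. Dobriban, I. Lee and O. Bastani. PAC prediction sets under covariate shift. *ICLR*, 2022.

S. Shalev-Shwartz, O. Shamir and K. Sridharan. Learning kernel-based halfspaces with the 0-1 loss. *SIAM Journal on Computing*, 40, 2011.

N. Thams, S. Saengkyongam, N. Pfister and J. Peters. Statistical testing under distributional shifts. *Journal of the Royal Statistical Society, Series B*, 85, 2023.
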